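\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[The Erd\H{o}s--Stone formula for random hypergraphs]{Lagrangians and Tur\'an densities: The Erd\H{o}s--Stone formula for random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Tur\'an density of a graph is determined by its chromatic number. For $r$-uniform hypergraphs with $r\geq 3$, the corresponding lower bound $\pi(F)\geq 1-(\chi(F)-1)^{1-r}$ can be very far from the truth. We show that for typical hypergraphs it is nearly correct.

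Let $F$ be a random $r$-graph with $v$ vertices and $cv$ edges, where $c$ is a large constant, and define $\kappa$ by $\kappa^{r-1}\log\kappa=c$. We prove that with high probability
\[
\pi(F)=1-(\kappa+o(1))^{1-r},
\]
where the error term vanishes as $c\to\infty$. In particular, the Erd\H{o}s--Stone formula is accurate to within $1+o(1)$ colours. The main step is an essentially sharp bound, depending only on the Lagrangian of an arbitrary $r$-graph $G$, on the density up to which a random $r$-graph has a homomorphism to $G$.

Furthermore, for almost all $r$-graphs on $v$ vertices the formula holds once $\chi(F)$ is multiplied by a factor between $1$ and $\frac{r}{r-1}+o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Few results in extremal combinatorics are as complete as the theorem of Erd\H{o}s, Stone and Simonovits~\cite{ESi,ESt}, which gives the Tur\'an density of every graph in terms of a single parameter. Finding a counterpart for hypergraphs is a long-standing aim of the subject, and the Lagrangian is one of the few general tools available for it.

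We begin with the definitions. We write $[n]=\{1,\dots,n\}$, call $r$-uniform hypergraphs \emph{$r$-graphs}, and identify them with their edge sets. The \emph{Tur\'an density} $\pi(F)$ of an $r$-graph $F$ is the limit, as $n\to\infty$, of the largest edge density of an $n$-vertex $r$-graph with no copy of $F$. The \emph{chromatic number} $\chi(F)$ is the least number of colours in a vertex colouring with no monochromatic edge. A \emph{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ which sends edges to edges, and we write $F\to G$ if there is one. The \emph{Lagrangian} of $G$ is
\[
\lambda(G):=\max\Big\{\sum_{A\in G}\prod_{z\in A}p_z\ \colon\ p_z\geq 0,\ \sum_{z\in V(G)}p_z=1\Big\}.
\]

Motzkin and Straus~\cite{MzSt} showed that the Lagrangian of a graph is determined by its largest clique. For hypergraphs the method was developed by Frankl and R\"odl~\cite{FR}, Sidorenko~\cite{Si}, and Frankl and F\"uredi~\cite{FF}. Its relevance comes from the fact that $\pi(F)$ is the supremum of $r!\lambda(G)$ over all $G$ with $F\not\to G$. The conjecture of Frankl and F\"uredi on the largest Lagrangian of an $r$-graph with $m$ edges was motivated by this connection. Tyomkyn~\cite{Ty} proved it for almost all $m$, and Gruslys, Letzter and Morrison~\cite{GLM} disproved it in general for $r\geq4$. Those results show that a large Lagrangian forces many edges. To bound Tur\'an densities one needs to know which \emph{subgraphs} it forces in a blow-up, and this is the question we study.

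Split $n$ vertices evenly into $\chi(F)-1$ parts and take all $r$-sets not contained in a part. The resulting $r$-graph has no copy of $F$, so
\begin{align}\label{eq:ES}
\pi(F)\geq 1-(\chi(F)-1)^{1-r}.
\end{align}
For $r=2$ equality always holds. For $r=3$ it holds for the Fano plane~\cite{dCF}, and Tur\'an's conjecture for cliques of odd order is the assertion that it holds for them too. In general, however, \eqref{eq:ES} is far from sharp: expanded cliques are $2$-colourable and have Tur\'an densities arbitrarily close to $1$~\cite{Mu}. Tur\'an densities are known only for special hypergraphs (see the survey~\cite{Ke}), and the general upper bound of Keevash~\cite{Ke2} for $r$-graphs with $m$ edges has the form $1-(1+o(1))/m$.

Our main result determines the Tur\'an density of a \emph{typical} sparse hypergraph, with an error much smaller than the gap between consecutive values of the right hand side of~\eqref{eq:ES}. To our knowledge it is the first result of this kind. Let $F(v,m)$ be chosen uniformly among the $r$-graphs on $[v]$ with $m$ edges. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $v\to\infty$. For $c>0$ define $\kappa=\kappa(c)>1$ by
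\[
\kappa^{r-1}\log\kappa=c.
\]

\begin{theorem}\label{thm:main}
For every $r\geq3$ and $\eta>0$ there exists $c_0$ such that, for every fixed $c\geq c_0$, whp $F=F(v,\lfloor cv\rfloor)$ satisfies
\[
1-(\kappa-\eta)^{1-r}\leq\pi(F)\leq 1-(\kappa+\eta)^{1-r}.
\]
\end{theorem}

In terms of the chromatic number this reads as follows.

\begin{cor}\label{cor:ES}
In the setting of Theorem~\ref{thm:main}, whp
\[
1-(\chi(F)-1)^{1-r}\leq\pi(F)\leq1-(\chi(F)+\eta)^{1-r}.
\]
If the distance from $\kappa$ to the nearest integer exceeds $\eta$, then whp $\chi(F)=\lceil\kappa\rceil$ and
\[
1-(\chi(F)-1)^{1-r}<\pi(F)<1-\chi(F)^{1-r}.
\]
\end{cor}

So for most large $c$ the Erd\H{o}s--Stone formula is wrong, but by less than one colour, and $\pi(F)$ determines $\chi(F)$.

The upper bound in Theorem~\ref{thm:main} follows from a statement about an arbitrary target $G$. It says that, among all targets with a given Lagrangian, the one that describes ordinary colouring is essentially the hardest to map to.

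\begin{theorem}\label{thm:hom}
For every $r\geq3$ there exist $C$ and $\sigma_0$ with the following property. Let $G$ be an $r$-graph with $r!\lambda(G)=1-\sigma^{1-r}$, where $\sigma\geq\sigma_0$, and let
\[
0<c\leq\sigma^{r-1}\log\sigma-C\sigma^{r-2}.
\]
Then whp $F(v,\lfloor cv\rfloor)\to G$.
\end{theorem}

The main term cannot be improved, since whp $F(v,\lfloor cv\rfloor)$ is not $k$-colourable when $c\geq k^{r-1}\log k$. For $k$-colouring itself more precise bounds are known. They are due to Dyer, Frieze and Greenhill~\cite{DFG}, who extended the work of Achlioptas and Naor~\cite{AN} on graphs, and to Ayre, Coja-Oghlan and Greenhill~\cite{ACG}. In particular, the value of $\chi(F)$ in Corollary~\ref{cor:ES} is not new. Wider classes of random constraint satisfaction problems were treated in~\cite{CKM} under symmetry and convexity hypotheses. The point of Theorem~\ref{thm:hom} is that nothing is assumed about the structure of $G$.

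For dense hypergraphs we obtain a somewhat weaker form of Corollary~\ref{cor:ES}.

\begin{theorem}\label{thm:dense}
Let $r\geq3$ and $\eta>0$, and let $F$ be chosen uniformly among all $r$-graphs on $[v]$. Then whp
\[
1-(\chi(F)-1)^{1-r}\leq\pi(F)\leq1-\Big(\big(\tfrac{r}{r-1}+\eta\big)\chi(F)\Big)^{1-r}.
\]
\end{theorem}

As in~\cite{AN,DFG}, the proof of Theorem~\ref{thm:hom} is a second moment argument. We weight the homomorphisms by a vector attaining $\lambda(G)$. The first order conditions for this vector turn out to be enough to bound the second moment for every $G$, through an entropy inequality which is the main new ingredient. The next section gathers the tools we need and describes the plan of the proofs.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $r\geq3$ is fixed and $\log$ is the natural logarithm. Let $F^*(v,m)$ be a list of $m$ independent uniformly random tuples from $[v]^r$. For $m=\lfloor cv\rfloor$, the probability that no tuple has a repeated entry tends to $e^{-c\binom r2}>0$, and whp no two tuples have the same set of entries. Conditioned on these two events, $F^*(v,m)$ is distributed as $F(v,m)$. We may therefore work with $F^*(v,m)$.

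The following standard fact reduces an upper bound on $\pi(F)$ to finitely many homomorphism problems.

\begin{lem}\label{lem:super}
Let $N\geq r$. If $F\to G$ for every $r$-graph $G$ on $[N]$ with at least $\alpha\binom Nr$ edges, then $\pi(F)\leq\alpha$.
\end{lem}

\begin{proof}
Let $H$ be a large $r$-graph of density at least $\alpha+\xi$, where $\xi>0$. By averaging, at least a $\xi$-fraction of its $N$-sets have density at least $\alpha$. Hence a positive fraction of them span a copy of the same $G$. By a theorem of Erd\H{o}s~\cite{Erd}, $H$ contains the blow-up of $G$ with parts of size $|V(F)|$, and this blow-up contains $F$.
\end{proof}

Next we describe optimal weightings. Let $G$ be a non-empty $r$-graph and write $r!\lambda(G)=1-\eps$. Fix a vector $p$ attaining $\lambda(G)$ and let $V$ be its support. Let $B\subseteq V^r$ consist of the tuples whose entries do not form an edge of $G$; in particular, $B$ contains every tuple with a repeated entry. For a probability distribution $q$ on $V$, let $\Pi(q)$ be the probability that $r$ independent samples from $q$ form a tuple outside $B$. Thus
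\[
\Pi(q)\leq\Pi(p)=1-\eps.
\]
Let $y=(y_1,\dots,y_r)$ have independent entries with law $p$, and define a self-adjoint operator $T$ on $L^2(p)$ by
\[
(Th)(z):=\frac{1}{1-\eps}\,\E\big[\one_{y\notin B}\,h(y_2)\mid y_1=z\big].
\]
Part (i) below is the familiar condition of Frankl and R\"odl~\cite{FR}.

\begin{prop}\label{prop:opt}
With the above notation, the following hold.
\begin{itemize}
\item[(i)] $\Prb(y\in B\mid y_j=z)=\eps$ for all $j\in[r]$ and $z\in V$. In particular, $T1=1$.
\item[(ii)] For $h$ orthogonal to the constants,
\begin{align}\label{eq:taylor}
\frac{\Pi(p(1+h))}{1-\eps}=1+\binom r2\langle h,Th\rangle+O(\|h\|^3)\qquad\text{as }h\to0.
\end{align}
\item[(iii)] The eigenvalues $\mu_1,\dots,\mu_{|V|-1}$ of $T$ on the orthogonal complement of the constants lie in $[-\frac{\eps}{1-\eps},0]$, and their sum is $-1$.
\end{itemize}
\end{prop}

\begin{proof}
Expand $\Pi(p(1+h))=\E[\one_{y\notin B}\prod_i(1+h(y_i))]$. Since $p$ is a maximum with positive entries, the linear term vanishes for every $h$ of mean zero. This gives (i) and (ii). Maximality also gives $\mu_i\leq0$.

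On functions of mean zero, $-(1-\eps)T$ acts as the matrix with entries $\Prb(y\in B,\,y_2=z'\mid y_1=z)$. This matrix is non-negative with row sums $\eps$, so $|\mu_i|\leq\eps/(1-\eps)$. Finally, the diagonal entries of $T$ are zero, so $1+\sum_i\mu_i=0$.
\end{proof}

We shall quote three results from probability. The first is the Loomis--Whitney inequality, in the form given by Finner.

\begin{lem}[\cite{Fi}]\label{lem:LW}
Let $g_1,\dots,g_r$ be non-negative functions of $r$ independent random variables, where $g_j$ does not depend on the $j$-th variable. Then $\E\prod_jg_j\leq\prod_j(\E g_j^{r-1})^{1/(r-1)}$.
\end{lem}

The second is the small subgraph conditioning method of Robinson and Wormald~\cite{RW}, as formulated by Janson.

\begin{theorem}[{\cite[Theorem 1]{Ja}}]\label{thm:ssc}
Let $\nu_\ell>0$ for $\ell\geq1$, let $\delta_1=-1$, and let $\delta_\ell>-1$ for $\ell\geq2$. For each $v$, let $Y\geq0$ and $X_1,X_2,\dots$ be random variables on a common probability space $(\Omega,\Prb)$, with $X_\ell\in\{0,1,\dots\}$ and $0<\E Y<\infty$. Suppose that, as $v\to\infty$,
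\begin{itemize}
\item[(i)] under $\Prb$, the $X_\ell$ converge jointly to independent Poisson variables with means $\nu_\ell$;
\item[(ii)] under the measure with density $Y/\E Y$, they converge jointly to independent Poisson variables with means $\nu_\ell(1+\delta_\ell)$;
\item[(iii)] $\E Y^2/(\E Y)^2\to\exp\big(\sum_\ell\nu_\ell\delta_\ell^2\big)<\infty$.
\end{itemize}
Then $\Prb(Y=0\text{ and }X_1=0)\to0$.
\end{theorem}

The third is Talagrand's convex distance inequality.

\begin{theorem}[\cite{Ta}]\label{thm:tal}
Let $\mathcal F$ and $\mathcal G$ be events in a finite product probability space, and let $s>0$. Suppose that for every $x\in\mathcal G$ there is a non-zero vector $\alpha\geq0$ such that $\sum_{i\colon x_i\neq x'_i}\alpha_i\geq s\|\alpha\|_2$ for all $x'\in\mathcal F$. Then $\Prb(\mathcal F)\Prb(\mathcal G)\leq e^{-s^2/4}$.
\end{theorem}

The paper proceeds as follows. In Section~\ref{sec:lower} we construct targets which behave like colourings with a fractional number of colours, and obtain the lower bound in Theorem~\ref{thm:main}. In Section~\ref{sec:entropy} we prove the entropy inequality. We use it in Section~\ref{sec:second} to prove Theorem~\ref{thm:hom}, from which Theorem~\ref{thm:main} and Corollary~\ref{cor:ES} follow. Section~\ref{sec:dense}, which is independent of the others, contains the proof of Theorem~\ref{thm:dense}. We finish with some open problems.

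\section{A fractional number of colours}\label{sec:lower}

For $n\geq r$ put
\[
s_n:=\Big(1-\frac{r!}{n^r}\binom nr\Big)^{-1/(r-1)}=\Big(n\Big/\binom r2\Big)^{1/(r-1)}\big(1+O(1/n)\big).
\]
Then $s_n\to\infty$ and, because $r\geq3$, we have $s_{n+1}-s_n\to0$. The idea is that a clique on $n$ vertices is worth $s_n$ colours.

\begin{lem}\label{lem:lower}
For every $\eta\in(0,1)$ and every sufficiently large $c$, whp $F=F(v,\lfloor cv\rfloor)$ satisfies $\pi(F)\geq1-(\kappa-\eta)^{1-r}$.
\end{lem}

\begin{proof}
Choose $n_0=n_0(r,\eta)$ so that the numbers $s_r,\dots,s_{n_0}$, taken modulo $1$, meet every interval of length $\eta/2$. If $c$ is large, there are integers $k\geq1$ and $n\leq n_0$ such that $\sigma:=k+s_n$ satisfies
\[
\kappa-\eta\leq\sigma\leq\kappa-\eta/2.
\]
Take $k$ \emph{plain} colours and $n$ \emph{special} colours. Call an $r$-tuple of colours \emph{forbidden} if all its entries equal the same plain colour, or if all its entries are special and two of them coincide.

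Consider a distribution on the colours which gives mass $q_1,\dots,q_k$ to the plain colours and total mass $q_0$ to the special ones. By Maclaurin's inequality and then H\"older's inequality, $r$ independent samples form a forbidden tuple with probability at least
\begin{align}\label{eq:holder}
\sum_{i=1}^kq_i^r+s_n^{1-r}q_0^r\geq(k+s_n)^{1-r}=\sigma^{1-r}.
\end{align}
The probability equals $\sigma^{1-r}$ when each plain colour has mass $1/\sigma$ and each special colour has mass $s_n/(n\sigma)$. Colour a large vertex set in these proportions and take all $r$-sets which are not forbidden. This $r$-graph has density $1-\sigma^{1-r}+o(1)$, and it contains $F$ only if $F$ has a colouring with no forbidden edge.

By~\eqref{eq:holder}, the expected number of such colourings of $F^*(v,\lfloor cv\rfloor)$ is at most
\[
(k+n)^v(1-\sigma^{1-r})^{\lfloor cv\rfloor}=O\Big(\exp\big(v(\log(k+n)-c\sigma^{1-r})\big)\Big).
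\]
Here $\log(k+n)\leq\log\kappa+n_0/\kappa$, while $c\sigma^{1-r}=(\kappa/\sigma)^{r-1}\log\kappa\geq(1+\frac{\eta}{2\kappa})\log\kappa$. So the expectation tends to zero once $\eta\log\kappa>2n_0$, and then whp $\pi(F)\geq1-\sigma^{1-r}$.
\end{proof}

\section{An entropy inequality}\label{sec:entropy}

In this section $p$ is a probability distribution on a finite set $V$, and $B\subseteq V^r$ is any set satisfying the conclusion of Proposition~\ref{prop:opt}(i). Implicit constants depend only on $r$, and $\eps$ is assumed to be small in terms of $r$. We put
\[
L:=\log(1/\eps)\qquad\text{and}\qquad\delta:=\eps^{1/(r-1)}/L,
\]
so that $\eps\leq\delta$. We write $\E_p$ for expectation with respect to $p$ or its $r$-th power. A \emph{density} is a function $f\geq0$ on $V$ with $\E_pf=1$, and its entropy is $\Ent(f):=\E_p[f\log f]$.

The next lemma measures how much entropy it costs to make $B$ likely under a product measure.

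\begin{lem}\label{lem:entropy}
Let $f_1,\dots,f_r$ be densities, and put
\[
s:=\E_p\Big[\one_B(y)\prod_{i=1}^rf_i(y_i)\Big],\qquad x:=\frac{r-1}{rL}\sum_{i=1}^r\Ent(f_i).
\]
Then $s\leq\eps+(1+O(\delta))x$.
\end{lem}

If $p$ is uniform on $k$ colours, $B$ is the set of constant tuples, and every $f_i$ is concentrated on the same colour, then $s=x=1$. So the coefficient of $x$ is sharp up to the error term.

\begin{proof}
Let $\Prb$ and $\E$ refer to independent $y_1,\dots,y_r$, where $y_i$ has law $f_ip$. Thus $s=\Prb(y\in B)$. There is nothing to prove if $x\geq1$. Put $x_0:=(12r)^{-2}$.

\medskip\noindent
\emph{Case 1: $x\leq x_0$.} Let $K:=\eps^{-1/(4r)}$, and call the coordinate $i$ \emph{large} if $f_i(y_i)\geq K$. Let $m_i$ be the probability of this event. We have $\Ent(f_i)=\E_p\phi(f_i)$, where $\phi(t)=t\log t-t+1\geq0$. Since $\phi(t)\geq\frac12t\log K$ for $t\geq K$, it follows that $m_i\leq8r\Ent(f_i)/L$, and hence $\sum_im_i\leq12rx$. We split $s$ according to the number of large coordinates.

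Two or more coordinates are large with probability at most $\frac12(12rx)^2\leq x/2$.

By the hypothesis on $B$, the probability that $y\in B$ and $j$ is the only large coordinate is at most
\[
K^{r-1}\,\E_p\big[\one_B(y)f_j(y_j)\one_{f_j(y_j)\geq K}\big]=K^{r-1}\eps m_j\leq\eps^{3/4}m_j.
\]
The sum of these terms is $O(\eps^{3/4}x)$.

Finally, write $f_i\one_{f_i<K}=1+u_i$. The probability that $y\in B$ and no coordinate is large equals $\E_p[\one_B\prod_i(1+u_i(y_i))]$, and we expand this product. The constant term is $\eps$, and the linear terms are $\eps\E_pu_i=-\eps m_i\leq0$. Note that $|u_i|\leq K$. Also $u_i^2\leq2K\phi(f_i)$, because $\phi''\geq1/K$ on $(0,K]$ and $\phi\geq1$ on $[K,\infty)$. A term containing two factors $u_i$ and $u_j$ is therefore at most
\[
\tfrac12K^{r-2}\,\E_p\big[\one_B\,(u_i(y_i)^2+u_j(y_j)^2)\big]\leq K^{r-1}\eps\big(\Ent(f_i)+\Ent(f_j)\big)=O(\eps^{3/4}Lx).
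\]
Altogether, $s\leq\eps+x/2+O(\eps^{3/4}Lx)\leq\eps+x$.

\medskip\noindent
\emph{Case 2: $x_0<x<1$.} Put $\tau:=1-x$, and for $j\in[r]$ define
\[
A_j:=\sum_{i\neq j}\log f_i(y_i),\qquad w_j:=e^{L-A_j}.
\]
These variables do not depend on $y_j$, and they satisfy
\begin{align}\label{eq:three}
\frac1r\sum_j\E A_j=Lx,\qquad\E w_j\leq e^L,\qquad\E[\one_Bw_j]\leq e^L\,\E_p[\one_B(y)f_j(y_j)]=1.
\end{align}
Let $\theta\in[\frac12,1]$ be a parameter, and put $b:=\theta/L$ and $\beta:=b/(r-1)$. Take expectations in the inequality
\[
\one_B\cdot\Big(1+\beta\sum_j(1-w_j)\Big)\leq\prod_je^{\beta(1-w_j)}.
\]
Using~\eqref{eq:three} on the left and Lemma~\ref{lem:LW} on the right, we obtain
\begin{align}\label{eq:LW}
1-(1+r\beta)(1-s)\leq\prod_j\big(\E\psi(A_j-L)\big)^{1/(r-1)},\qquad\text{where }\psi(t):=\exp\big(b(1-e^{-t})\big).
\end{align}

The function $\psi$ is increasing. It is convex for $t\leq\log b$ and concave for $t\geq\log b$, and its tangent at $0$ is $1+bt$. Hence $\psi(t)\leq1+bt$ for $t\geq\log b$. By convexity, $\psi(t)\leq1+bt+\psi(-1/b)$ on $[-1/b,\log b]$. Moreover $\psi(-1/b)\leq\eps$, since $be^{1/b}\geq e^L/(2L)$. It follows that, for all real $t$,
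\[
\psi(t)\leq\max\{1+bt,0\}+\eps\leq1+bt+be^{-1/b-t}+\eps.
\]
Together with~\eqref{eq:three}, this shows that the average of $\E\psi(A_j-L)$ over $j$ is at most $1-u$, where
\[
u:=\theta\tau-\eps^{1/\theta-1}/L-\eps.
\]
Now apply the AM--GM inequality in~\eqref{eq:LW}. As $r\beta\leq2/L$, we get
\begin{align}\label{eq:Phi}
(1+2/L)(1-s)\geq\Phi(u):=1-(1-u)^{r/(r-1)}.
\end{align}
It remains to choose $\theta$.

Suppose first that $\tau\geq1/L$, and take $\theta=1-L^{-1/2}$. Then $\eps^{1/\theta-1}\leq e^{-\sqrt L}$, so $u=(1-O(L^{-1/2}))\tau$ and $0\leq u\leq1-x_0$. Since $\Phi$ is concave and $\Phi(0)=0$,
\[
\Phi(u)\geq\frac{1-x_0^{r/(r-1)}}{1-x_0}\,u.
\]
The fraction is a constant greater than $1$. So~\eqref{eq:Phi} gives $1-s\geq\tau$, that is, $s\leq x$.

Suppose now that $\tau<1/L$, and take $\theta=\frac{r-1}{r}(1+4/L)$. Then $1/\theta-1\geq\frac1{r-1}-6/L$, so $u=\theta\tau-O(\delta)$ and $u^2\leq\tau/L+O(\delta)$. By Taylor's theorem,
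\[
\Phi(u)\geq\tfrac{r}{r-1}u-u^2\geq(1+3/L)\tau-O(\delta).
\]
So~\eqref{eq:Phi} gives $s\leq x+O(\delta)=(1+O(\delta))x$.
\end{proof}

For a distribution $\rho$ on $V\times V$, take $r$ independent samples $(y_i,y_i')$ from $\rho$, and define
\[
\Pi_2(\rho):=\Prb(y\notin B\text{ and }y'\notin B),\qquad D(\rho):=\sum_{z,z'}\rho(z,z')\log\frac{\rho(z,z')}{p_zp_{z'}}.
\]

\begin{cor}\label{cor:coupling}
If both marginals of $\rho$ equal $p$, then
\[
\Pi_2(\rho)\leq(1-\eps)^2+(1+O(\delta))\frac{(r-1)\eps}{L}D(\rho).
\]
\end{cor}

\begin{proof}
For $z\in V$ let $f_z$ be the density $z'\mapsto\rho(z,z')/(p_zp_{z'})$, so that $D(\rho)=\sum_zp_z\Ent(f_z)$. Given $y$, the $y_i'$ are independent with densities $f_{y_i}$. By Lemma~\ref{lem:entropy},
\[
\Prb(y'\in B\mid y)\leq\eps+(1+O(\delta))\frac{r-1}{rL}\sum_i\Ent(f_{y_i}).
\]
Multiply by $\one_B(y)$ and average. The hypothesis on $B$ gives $\E[\one_B(y)\Ent(f_{y_i})]=\eps D(\rho)$, and therefore
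\[
\Prb(y,y'\in B)\leq\eps^2+(1+O(\delta))\frac{(r-1)\eps}{L}D(\rho).
\]
Since $\Pi_2(\rho)=1-2\eps+\Prb(y,y'\in B)$, the result follows.
\end{proof}

\section{The second moment}\label{sec:second}

Let $G$, $\sigma$ and $c$ be as in Theorem~\ref{thm:hom}, with $C$ and $\sigma_0$ large. We use the notation of Proposition~\ref{prop:opt}, so $\eps=\sigma^{1-r}$. Put
\[
m:=\lfloor cv\rfloor,\qquad a:=r(r-1)c.
\]
As $c\leq\eps^{-1}\log\sigma$, Proposition~\ref{prop:opt}(iii) gives
\begin{align}\label{eq:KS}
|\mu_i|<1\quad\text{and}\quad0\leq a\mu_i\mu_j\leq\tfrac12\qquad\text{for all }i,j.
\end{align}

The expansion that led to~\eqref{eq:taylor} applies equally to $\Pi_2$. For $h\in L^2(p\otimes p)$ of mean zero it gives
\begin{align}\label{eq:taylor2}
\frac{\Pi_2((p\otimes p)(1+h))}{(1-\eps)^2}=1+\binom r2\langle h,(T\otimes T)h\rangle+O(\|h\|^3).
\end{align}
On such functions the eigenvalues of $T\otimes T$ are the numbers $\mu_i$, each taken twice, and the products $\mu_i\mu_j$. Constants in expansions such as~\eqref{eq:taylor2}, and in limits as $v\to\infty$, may depend on $G$ and $c$.

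\begin{lem}\label{lem:rate}
There exists $\gamma\in(0,1)$ such that every distribution $\rho$ on $V\times V$ whose marginals are sufficiently close to $p$ satisfies
\[
c\log\frac{\Pi_2(\rho)}{(1-\eps)^2}\leq\gamma D(\rho).
\]
\end{lem}

\begin{proof}
Write $\rho=(p\otimes p)(1+h)$. By~\eqref{eq:KS} and~\eqref{eq:taylor2}, the left hand side is at most $\frac14\|h\|^2+O(\|h\|^3)$, while $D(\rho)=\frac12\|h\|^2+O(\|h\|^3)$. So the inequality holds with $\gamma=3/4$ in an open neighbourhood $\mathcal N$ of $p\otimes p$.

Next suppose that both marginals equal $p$. We have $L/((r-1)\eps)=\sigma^{r-1}\log\sigma$ and $\eps\leq\delta\leq1/(\sigma\log\sigma)$. By Corollary~\ref{cor:coupling} and the inequality $\log(1+t)\leq t$, the left hand side is at most $\gamma_0D(\rho)$, where
\[
\gamma_0=\frac{c}{\sigma^{r-1}\log\sigma}\Big(1+\frac{C'}{\sigma\log\sigma}\Big)
\]
and $C'$ depends only on $r$. If $C\geq C'$, then $\gamma_0<1$.

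Outside $\mathcal N$ the function $D$ is continuous and bounded away from zero. By compactness, any $\gamma$ with $\max\{\gamma_0,3/4\}<\gamma<1$ works when the marginals are close enough to $p$.
\end{proof}

For a map $\varphi\colon[v]\to V$ let $q_\varphi(z):=|\varphi^{-1}(z)|/v$. Call $\varphi$ \emph{balanced} if $|q_\varphi(z)-p_z|\leq v^{-1/3}$ for all $z$. Define
\[
Y:=\sum_\varphi\prod_{u\in[v]}p_{\varphi(u)},
\]
where the sum is over the balanced maps which send no tuple of $F^*(v,m)$ into $B$. If $Y>0$, then there is a homomorphism to $G$.

\begin{lem}\label{lem:moments}
As $v\to\infty$,
\[
\frac{\E Y^2}{(\E Y)^2}\to\prod_{i,j}(1-a\mu_i\mu_j)^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a random map whose values are independent with law $p$. Then
\[
\E Y=\E\big[\one_{\varphi\text{ balanced}}\,\Pi(q_\varphi)^m\big].
\]
Write $q_\varphi=p(1+h)$. By the central limit theorem, $\sqrt v\,h$ converges in distribution to a standard Gaussian vector $g$ in the space of functions of mean zero. In particular, $\varphi$ is balanced whp. By~\eqref{eq:taylor}, the variable $(\Pi(q_\varphi)/(1-\eps))^m$ converges in distribution to $\exp(\frac a2\langle g,Tg\rangle)$. It is at most $1$, because $p$ maximises $\Pi$. Hence
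\begin{align}\label{eq:first}
\frac{\E Y}{(1-\eps)^m}\to\prod_i(1-a\mu_i)^{-1/2}.
\end{align}

Now let $\varphi'$ be an independent copy of $\varphi$, and let $\rho$ be the empirical distribution of the pairs $(\varphi(u),\varphi'(u))$. Then $\E Y^2/(1-\eps)^{2m}=\E R$, where
\[
R:=\one_{\varphi,\varphi'\text{ balanced}}\Big(\frac{\Pi_2(\rho)}{(1-\eps)^2}\Big)^m.
\]
By~\eqref{eq:taylor2}, $R$ converges in distribution to $\exp(\frac a2\langle g',(T\otimes T)g'\rangle)$, where $g'$ is a standard Gaussian vector in the space of mean zero functions on $V\times V$.

We claim that $R$ is uniformly integrable. For large $v$, Lemma~\ref{lem:rate} gives $R\leq e^{\gamma vD(\rho)}$. So it suffices to show that $\E e^{\gamma'vD(\rho)}=O(1)$ for a fixed $\gamma'\in(\gamma,1)$. Let $M:=|V|^2$. Each possible value of $\rho$ has probability at most $e^{-vD(\rho)}$, and there are polynomially many values. Hence those outside a small fixed neighbourhood of $p\otimes p$ contribute $o(1)$. Inside this neighbourhood, Stirling's formula bounds the probability of each value by $O(v^{-(M-1)/2}e^{-vD(\rho)})$, and $D(\rho)=\Omega(\|\rho-p\otimes p\|^2)$. The remaining contribution is thus at most a constant times a Riemann sum for a Gaussian integral in $M-1$ dimensions. This proves the claim.

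It follows that
\[
\frac{\E Y^2}{(1-\eps)^{2m}}\to\prod_i(1-a\mu_i)^{-1}\prod_{i,j}(1-a\mu_i\mu_j)^{-1/2},
\]
and dividing by the square of~\eqref{eq:first} completes the proof.
\end{proof}

Consider the bipartite multigraph in which each tuple of $F^*(v,m)$ is joined to its $r$ entries, and let $X_\ell$ count its cycles of length $2\ell$. Thus $X_1=0$ exactly when no tuple has a repeated entry. Put
\[
\nu_\ell:=\frac{a^\ell}{2\ell},\qquad\delta_\ell:=\sum_i\mu_i^\ell.
\]

\begin{lem}\label{lem:cycles}
Conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:ssc} hold.
\end{lem}

\begin{proof}
The measure with density $Y/\E Y$ is a mixture, over balanced $\varphi$, of measures under which the $m$ tuples are independent and uniform among those not mapped into $B$. Fix a balanced $\varphi$; all estimates below are uniform in $\varphi$. Two given places of a given tuple hold the vertices $u$ and $u'$ with probability
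\[
v^{-2}\big(t(\varphi(u),\varphi(u'))+o(1)\big),\qquad\text{where }t(z,z'):=\frac{\Prb(y\notin B\mid y_1=z,\,y_2=z')}{1-\eps}.
\]
A rooted, oriented cycle of length $2\ell$ is specified by $\ell$ distinct vertices, $\ell$ distinct tuples, and an ordered pair of places in each tuple. Hence the expectation of $X_\ell$ tends to
\[
\frac{(r(r-1)c)^\ell}{2\ell}\sum_{z_1,\dots,z_\ell}\prod_{i=1}^\ell p_{z_i}t(z_i,z_{i+1})=\nu_\ell\operatorname{tr}(T^\ell)=\nu_\ell(1+\delta_\ell),
\]
where $z_{\ell+1}=z_1$.

In a joint factorial moment of the $X_\ell$, the collections of pairwise disjoint cycles contribute, in the limit, the corresponding product of these means. In any other collection, the union of the cycles has more edges than nodes. Since any $j$ given places of a tuple take given values with probability $O(v^{-j})$, such collections contribute $O(1/v)$. The method of moments now gives (ii). The same calculation with $t\equiv1$ gives (i).
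\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Proposition~\ref{prop:opt}(iii) we have $\delta_1=-1$ and $\sum_i|\mu_i|=1$. With~\eqref{eq:KS}, this gives $|\delta_\ell|\leq\max_i|\mu_i|^{\ell-1}<1$ for $\ell\geq2$. Also,
\[
\sum_{\ell\geq1}\nu_\ell\delta_\ell^2=\sum_{i,j}\sum_{\ell\geq1}\frac{(a\mu_i\mu_j)^\ell}{2\ell}=-\frac12\sum_{i,j}\log(1-a\mu_i\mu_j)<\infty.
\]
By Lemmas~\ref{lem:moments} and~\ref{lem:cycles}, all hypotheses of Theorem~\ref{thm:ssc} are satisfied. So $\Prb(Y=0\text{ and }X_1=0)\to0$, and therefore whp $F(v,m)\to G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eta<1$. The lower bound is Lemma~\ref{lem:lower}. For the upper bound put $\alpha:=1-(\kappa+\eta)^{1-r}$, and fix $N$ so large that
\[
\alpha\cdot\frac{r!}{N^r}\binom Nr\geq1-(\kappa+\eta/2)^{1-r}.
\]
Let $G$ be an $r$-graph on $[N]$ with at least $\alpha\binom Nr$ edges. The uniform weighting shows that $r!\lambda(G)=1-\sigma^{1-r}$ with $\sigma\geq\kappa+\eta/2$. The function $\sigma^{r-1}\log\sigma-C\sigma^{r-2}$ is increasing for large $\sigma$. At $\kappa+\eta/2$ its value is at least
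\[
c+\tfrac\eta2\kappa^{r-2}\log\kappa-C(2\kappa)^{r-2},
\]
which exceeds $c$ when $c$ is large. So, by Theorem~\ref{thm:hom}, whp $F\to G$. The number of choices for $G$ does not depend on $v$, so whp this holds for all of them. Lemma~\ref{lem:super} then gives $\pi(F)\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ES}]
For $k=\lfloor\kappa\rfloor$, the expected number of proper $k$-colourings of $F^*(v,m)$ is at most $k^v(1-k^{1-r})^m$. This tends to zero, because $c\geq k^{r-1}\log k$. Hence whp $\chi(F)>\kappa$, and the first statement follows from~\eqref{eq:ES} and Theorem~\ref{thm:main}.

If $\kappa$ is at distance more than $\eta$ from the integers, then Theorem~\ref{thm:main} gives
\[
1-\lfloor\kappa\rfloor^{1-r}<\pi(F)<1-\lceil\kappa\rceil^{1-r}.
\]
By~\eqref{eq:ES} this forces $\chi(F)\leq\lceil\kappa\rceil$, and the second statement follows.
\end{proof}

\section{The dense case}\label{sec:dense}

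Here we prove Theorem~\ref{thm:dense}. Now $F$ contains each $r$-subset of $[v]$ independently with probability $1/2$. The number of possible hosts grows with $v$, so we need a very small failure probability for each of them. Fix a small $\gamma>0$ and put
\[
d:=(1-\gamma)r\log_2v,\qquad t:=\lceil v^{1/4}\rceil.
\]
The overlap calculation below is of the type used by Riordan~\cite{Ri} for spanning subgraphs of random graphs.

\begin{lem}\label{lem:pack}
Whp, for every $r$-graph $J$ on $[v]$ of maximum degree at most $d$, there is a permutation $\varphi$ of $[v]$ with $|\varphi(J)\cap F|\leq t$.
\end{lem}

\begin{proof}
Fix a non-empty $J$. Let $Z:=|J\cap\varphi^{-1}(J)|$, where $\varphi$ is a uniformly random permutation. We first show that
\begin{align}\label{eq:omega}
\omega:=\E[Z2^Z]\leq v^{-1+o(1)},
\end{align}
uniformly in $J$. Let $b:=2^{1+\gamma/2}$. Then $\omega=O(\E b^Z-1)$, and
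\[
\E b^Z=\sum_{I\subseteq J}(b-1)^{|I|}\,\Prb(\varphi(I)\subseteq J).
\]
A connected $I$ on $u$ vertices has at most $v(rd)^u$ embeddings in $J$. Also $v(v-1)\cdots(v-u+1)\geq(v/e)^u$ for every $u\leq v$. Hence $\Prb(\varphi(I)\subseteq J)$ is at most the product of the numbers $v(erd/v)^u$ over the components of $I$, where $u$ is the order of the component.

There are at most $v(erd)^u$ connected sets of $u$ vertices in $J$, and each spans at most $\min\{u^r,du/r\}$ edges. It follows that $\E b^Z\leq e^S$, where
\[
S:=\sum_{u\geq r}v^{2-u}(erd)^{2u}\,b^{\min\{u^r,\,du/r\}}.
\]
The terms with $u<12/\gamma$ sum to $v^{2-r+o(1)}\leq v^{-1+o(1)}$. Since $b^{du/r}\leq v^{(1-\gamma/2)u}$, every other term is at most $v^{2-\gamma u/4}$, and these sum to $O(1/v)$. This proves~\eqref{eq:omega}.

Call a permutation $\varphi$ \emph{valid} if $\varphi(J)\cap F=\emptyset$. Let $X$ be the number of valid permutations, and let $X'$ be the sum of $|\varphi(J)\cap\varphi'(J)|$ over all ordered pairs of valid permutations. Then
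\[
\E X^2=(\E X)^2\,\E2^Z\leq(1+\omega)(\E X)^2,\qquad\E X'=\omega(\E X)^2.
\]
By the inequalities of Chebyshev and Markov, the event $\mathcal G$ that $X\geq\frac12\E X$ and $X'\leq4\omega(\E X)^2$ has probability at least $1/2$.

Let $\mathcal F$ be the event that $|\varphi(J)\cap F|>t$ for every $\varphi$. Given $F\in\mathcal G$ and an $r$-set $A$, let $\alpha_A$ be the proportion of valid permutations with $A\in\varphi(J)$. Then $\|\alpha\|_2^2=X'/X^2\leq16\omega$. On the other hand, averaging over the valid permutations shows that $\sum_{A\in F'\setminus F}\alpha_A>t$ for every $F'\in\mathcal F$. By Theorem~\ref{thm:tal},
\[
\Prb(\mathcal F)\leq2\exp\big(-t^2/(64\omega)\big)\leq\exp(-v^{3/2-o(1)}).
\]
There are only $\exp(O(v\log^2v))$ choices for $J$, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The lower bound is~\eqref{eq:ES}. Put
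\[
\kappa_v:=v\,(r!\log_2v)^{-1/(r-1)},\qquad\eps:=(1-2\gamma)\big(\tfrac{r}{r-1}\kappa_v\big)^{1-r}.
\]
For $s=\lceil(1+\gamma)v/\kappa_v\rceil$ we have $v^s2^{-\binom sr}\to0$. So whp $F$ has no independent set of size $s$, and $\chi(F)\geq(1-2\gamma)\kappa_v$. As $\gamma$ is arbitrary, it suffices to show that $\pi(F)\leq1-\eps$ whenever $F$ satisfies the conclusion of Lemma~\ref{lem:pack}.

Let $H$ be a large $r$-graph of density at least $1-\eps$, and let $k:=\lceil rv/(r-1)\rceil$. Some set of $k$ vertices spans at most $\eps\binom kr$ non-edges of $H$. From this set, repeatedly delete a vertex lying in more than $d$ of the remaining non-edges. The number of deletions is at most
\[
\frac{\eps}{d}\binom kr=(1+o(1))\,\frac{1-2\gamma}{1-\gamma}\cdot\frac{v}{r-1},
\]
so $v+\Omega(v)$ vertices remain. Now, $t$ times, set aside a \emph{spare} vertex and delete the at most $(r-1)d$ vertices which share a non-edge with it. Let $W$ consist of $v$ of the vertices that are left.

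The non-edges inside $W$ form an $r$-graph of maximum degree at most $d$. So there is a bijection $V(F)\to W$ under which at most $t$ edges of $F$ become non-edges of $H$. Choose one vertex from each of these edges, and move the chosen vertices to distinct spare vertices. Among $W$ and the spare vertices, every $r$-set containing a spare vertex is an edge of $H$. We have therefore found a copy of $F$ in $H$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} has no analogue for graphs, where $(1-\pi(F))^{-1}$ is always an integer. The difference appears in Section~\ref{sec:lower}: a clique on $n$ vertices is worth $s_n$ colours, and for $r=2$ we have $s_n=n$.

Our results cover the two ends of the range of densities, and only the sparse end sharply. We expect that $1-\pi(F)=(1+o(1))\chi(F)^{1-r}$ holds whp for $F=F(v,m)$ whenever $m/v\to\infty$ and $m\leq\frac12\binom vr$, but we have not proved this. In Theorem~\ref{thm:dense} the factor $r/(r-1)$ is lost only when the set $W$ is chosen. It would disappear if every large $r$-graph of density $\eps$, with $\eps v^{r-1}=\Theta(\log v)$, contained $v$ vertices inducing maximum degree at most $(1+o(1))\eps\binom{v}{r-1}$.

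Finally, it would be interesting to have exact results. Add random edges to $[v]$ one at a time, and stop as soon as the resulting $r$-graph $F$ is not $k$-colourable. Then $\pi(F)\geq1-k^{1-r}$ by~\eqref{eq:ES}. Does equality hold whp, at least when $k$ is large?

\end{document}
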